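\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Weyl's law and Pleijel's theorem under weak degeneracy]{Weyl's law and Pleijel's theorem for \\ general weakly degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weyl's law, and Pleijel's nodal bound with the Euclidean constant, for every sum of squares of Lipschitz vector fields whose phase space volume is finite. Nothing else is assumed about where or how ellipticity is lost. This covers all nonnegative coefficient matrices of class $C^{1,1}$, and both conclusions fail in $C^{1,s}$ for every $s<1$. The result follows from a theorem for measurable coefficients, based on an explicit eigenvalue bound that we derive from Serre's compensated integrability. For smooth H\"ormander operators, with no restriction on the degeneracy, we show that the $k$-th eigenfunction has at most $k+o(k)$ nodal domains.
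\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet Laplacian on a connected open set $\Omega\subset\R^d$ of finite measure, where $d\geq 2$. Let $\lambda_1\leq\lambda_2\leq\ldots$ be its eigenvalues, and let $\nu_k$ be the largest number of nodal domains of an eigenfunction belonging to $\lambda_k$. Courant \cite{C} proved that $\nu_k\leq k$. Pleijel's argument \cite{Pl} gives the asymptotically stronger bound
\begin{equation}\label{eq:pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma(\R^d):=\big(C^{\rm FK}\big)^{-d/2}\,\mathcal W^{-1}.
\end{equation}
Here $\mathcal W=(2\pi)^{-d}|\B|$, with $\B$ the unit ball, is the constant in Weyl's law, and $C^{\rm FK}$ is the best constant in the Faber--Krahn inequality
\begin{equation}\label{eq:fk}
\int_\omega|\nabla u|^2\,dx\geq C^{\rm FK}\,|\omega|^{-2/d}\int_\omega u^2\,dx\,,\qquad u\in H^1_0(\omega)\,.
\end{equation}
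B\'erard and Meyer \cite{BM} showed that $\gamma(\R^d)<1$ and extended \eqref{eq:pleijel} to Riemannian manifolds. Neumann problems and nonsmooth spaces are treated in \cite{Le,DFV}, and nodal counts for sub-Laplacians in \cite{EL,FH1,SS}.

We are concerned with operators
$$
L=-b^{-1}\Div (a\nabla\,\cdot\,)\qquad\text{in}\ L^2(\Omega,b\,dx)\,,
$$
where the symmetric matrix $a(x)\geq0$ is allowed to degenerate. The volume of the phase space region $\{\xi\cdot a\xi<\lambda b\}$ equals $|\B|\,\mu(\Omega)\lambda^{d/2}$, where
\begin{equation}\label{eq:mu}
d\mu=\theta\,dx\,,\qquad \theta:=b^{d/2}(\det a)^{-1/2}.
\end{equation}
We call the degeneracy \emph{weak} if $\mu(\Omega)<\infty$. In this case one hopes that the number $N(\lambda)$ of eigenvalues below $\lambda$ satisfies
\begin{equation}\label{eq:weyl}
\lim_{\lambda\to\infty}\lambda^{-d/2}N(\lambda)=\mathcal W\,\mu(\Omega)
\end{equation}
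and that \eqref{eq:pleijel} persists.

Frank and Helffer \cite{FH2} recently proved \eqref{eq:pleijel} for two weakly degenerate models: the Baouendi--Grushin operator, and operators degenerating like a power of the distance to the boundary. Each model requires its own weighted Sobolev inequalities, which they obtain from a change of variables, from heat kernel bounds or from Hardy-type inequalities. They leave aside the question of a general theory.

For Weyl's law the general results known to us are of two kinds. Birman and Solomyak \cite{BS1,BS2} allow measurable coefficients, but impose integrability conditions on the norm of $a^{-1}$. For anisotropic matrices these are much stronger than $\mu(\Omega)<\infty$. Fefferman and Phong \cite{FP} determine the order of growth of $N(\lambda)$ for arbitrary anisotropy, but for smooth subelliptic operators. Sharp results for degeneration on the boundary can be found in \cite{Ta,VS}.

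In this paper we show that the geometry of the degeneration is irrelevant. For a sum of squares of Lipschitz vector fields, finiteness of $\mu(\Omega)$ by itself implies \eqref{eq:weyl}, \eqref{eq:pleijel} and Courant's bound (Theorem \ref{lip}). On the H\"older scale the regularity cannot be lowered (Proposition \ref{sharp}). A version for measurable coefficients (Theorem \ref{main}) contains both Pleijel theorems of \cite{FH2}. Behind these results is the inequality
\begin{equation}\label{eq:introbound}
N(\lambda)\leq \frac{e^{d-1}}{d^d|\B|}\int_\Omega\big(2\sqrt\lambda+|\Div\sqrt a\,|\big)^d\,\frac{dx}{\sqrt{\det a}}\,,
\end{equation}
written here for $b=1$. It involves no ellipticity, doubling or Poincar\'e constant.

There are two steps in the proof. The first is to apply Serre's inequality for positive symmetric tensors \cite{Se}, which was developed for gas dynamics, to the tensor $u^2\sqrt a$. This produces a Sobolev inequality whose weight is exactly the power of $\det a$ dictated by \eqref{eq:mu}. The abstract Cwikel--Lieb--Rozenblum inequality \cite{LY,LS,FLS} converts it into \eqref{eq:introbound}. The second step is a comparison of $L$ with constant coefficient operators, valid outside a subspace of small dimension. Passing from a uniform bound to asymptotics is the scheme of Birman and Solomyak, and discarding exceptional nodal domains is an idea from \cite{BM,Le,FH2}. The new difficulty is that our coefficients need not be continuous or uniformly elliptic on any open set, so they cannot simply be frozen.

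We do not prove Pleijel's bound when $\mu(\Omega)=\infty$. In that regime we obtain a weaker conclusion, by a different method. For smooth H\"ormander operators, Eswarathasan and Letrouit \cite{EL} proved Courant's bound under hypotheses that guarantee unique continuation, and the bound $\nu_k\leq k+\operatorname{mult}(\lambda_k)-1$ in general. We show that $\nu_k\leq k+o(k)$ for all such operators on closed manifolds (Theorem \ref{courant}).

\section{Main results}

Throughout, $d\geq2$, the set $\Omega\subset\R^d$ is open and nonempty, and eigenfunctions are real. We write $N(\lambda)\in[0,\infty]$ for the dimension of the spectral subspace of $(-\infty,\lambda)$. Matrices carry the Hilbert--Schmidt norm, and their divergence is taken row by row. We put $K_d:=e^{d-1}d^{-d}|\B|^{-1}$.

\subsection{Lipschitz vector fields}

Let $X_1,\ldots,X_p$ be Lipschitz vector fields on $\R^d$ and set
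$$
a:=\sum_jX_j\otimes X_j\,,\qquad b:=1\,,\qquad \ell^2:=\Big\|\sum_j|\nabla X_j|^2\Big\|_\infty\,.
$$
Every nonnegative matrix field on $\R^d$ with bounded second derivatives is of this form, since its square root is Lipschitz \cite{PS}. Let $L=\sum_jX_j^*X_j$ be the operator in $L^2(\Omega)$ obtained by closing the form $\sum_j\|X_ju\|_2^2$ on $C_c^\infty(\Omega)$.

If $\mu(\Omega)<\infty$, then $\Sigma:=\{x\in\Omega:\det a(x)=0\}$ is a relatively closed null set, and eigenfunctions are continuous off $\Sigma$. The nodal domains of $u$ are then the components of $\{x\in\Omega\setminus\Sigma: u(x)\neq0\}$. If $u$ is continuous in all of $\Omega$, counting components in $\Omega$ can only give a smaller number.

\begin{theorem}\label{lip}
Let $\Omega$ be bounded. Then
$$
N(\lambda)\leq K_d\big(2\sqrt\lambda+\sqrt{2d}\,\ell\big)^d\mu(\Omega)\qquad\text{for all}\ \lambda>0\,,
$$
and \eqref{eq:weyl} holds, whether $\mu(\Omega)$ is finite or not. If $\mu(\Omega)<\infty$, then the spectrum is discrete and
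$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma(\R^d)\,.
$$
If, in addition, $\Omega$ is connected, then $\nu_k\leq k$ for all $k$.
\end{theorem}

For instance, for the fields $\partial_1,\ldots,\partial_{d-1},f\partial_d$ with an arbitrary Lipschitz function $f$, the only condition for Pleijel's bound is $1/f\in L^1(\Omega)$.

\begin{proposition}\label{sharp}
Let $0<s<1$. There are a bounded connected open set $\Omega$ and a nonnegative matrix field $a\in C^{1,s}(\R^d)$ with $\mu(\Omega)<\infty$ such that the Dirichlet realization of $-\Div(a\nabla\,\cdot\,)$ has discrete spectrum and
$$
\limsup_{\lambda\to\infty}\lambda^{-d/2}N(\lambda)=\infty\,,\qquad\limsup_{k\to\infty}\frac{\nu_k}{k}=\infty\,.
$$
\end{proposition}

\subsection{Measurable coefficients}

What matters in Theorem \ref{lip} is only the divergence of $\sqrt a$, or of a matrix comparable to it.

\begin{assumption}\label{ass}
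The matrix field $a$ and the function $b$ are locally integrable in $\Omega$. Almost everywhere, $a$ is real symmetric positive definite and $b>0$. There are a measurable, real symmetric, positive definite matrix field $\sigma$ and a constant $\Lambda\geq1$ such that
$$
\Lambda^{-2}\,b\,a\leq\sigma^2\leq\Lambda^2\,b\,a\qquad\text{and}\qquad\Div\sigma\in L^1_{\rm loc}(\Omega)\,.
$$
Finally, $a$, $b$, $1/b$ and $\Div\sigma$ are locally bounded in some open set $\Omega_0\subset\Omega$ of full measure.
\end{assumption}

No continuity and no local lower bound on $a$ are required. We set
$$
H:=\frac{|\Div\sigma|}{b}\,,\qquad q[u]:=\int_\Omega|a^{1/2}\nabla u|^2\,dx\,,\qquad\|u\|^2:=\int_\Omega|u|^2\,b\,dx\,.
$$
The form $q$ on $C_c^\infty(\Omega)$ is closable in $L^2(\Omega,b\,dx)$; see Lemma \ref{domain}. We denote the domain of its closure by $\D$ and the associated operator by $L$.

Eigenfunctions need not be continuous, so we count nodal domains as follows. A \emph{nodal piece} of an eigenfunction $u$ is a nonzero function $\1_\omega u$ that belongs to $\D$, where $\omega$ is measurable. We let $\nu_k$ be the supremum of the number of nodal pieces with pairwise disjoint sets $\omega$, over all eigenfunctions belonging to $\lambda_k$. Ordinary nodal domains of continuous eigenfunctions give nodal pieces, and so do those in Theorem \ref{lip}; see Lemma \ref{pieces}. Upper bounds on this $\nu_k$ therefore apply to the usual counts.

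\begin{theorem}\label{bound}
Under Assumption \ref{ass}, for all $\lambda>0$,
$$
N(\lambda)\leq K_d\,\Lambda^d\int_\Omega\big(2\Lambda\sqrt\lambda+H\big)^d\,d\mu\,.
$$
\end{theorem}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $\mu(\Omega)<\infty$. Suppose that $H\in L^d(\Omega,\mu)$ or, more generally, that there is a constant $C_H$ with
\begin{equation}\label{eq:H}
\int_\Omega H\,u^2\,b\,dx\leq C_H\,\|u\|\,\big(q[u]+\|u\|^2\big)^{1/2}\qquad\text{for all}\ u\in C_c^\infty(\Omega)\,.
\end{equation}
Then $L$ has discrete spectrum, and \eqref{eq:weyl} and \eqref{eq:pleijel} hold.
\end{theorem}

For the Baouendi--Grushin operator one has $H=0$. For degeneration on the boundary, \eqref{eq:H} follows from Hardy's inequality. These and other examples are given in Subsection \ref{sec:examples}.

\subsection{Degeneracy of arbitrary finite type}

\begin{theorem}\label{courant}
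Let $M$ be a closed connected manifold with a smooth positive density. Let $X_1,\ldots,X_p$ be smooth vector fields that, together with their iterated commutators, span every tangent space. Then the eigenfunctions of $L=\sum_jX_j^*X_j$ satisfy
$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq1\,.
$$
\end{theorem}

Neither equiregularity, nor a Weyl law, nor unique continuation for $L$ is assumed.

\subsection{Outline of the paper}

Section \ref{sec:strategy} states the two main tools and deduces Pleijel's bound from them and from Weyl's law. Section \ref{sec:weyl} derives Weyl's law from the same tools, which are proved in Sections \ref{sec:compare} and \ref{sec:uniform}. Section \ref{sec:appl} treats Lipschitz fields, further examples and Proposition \ref{sharp}. The Courant bounds are proved in Section \ref{sec:courant}.

\section{Strategy of the proof of Pleijel's bound}\label{sec:strategy}

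In Sections \ref{sec:strategy}--\ref{sec:compare} the hypotheses of Theorem \ref{main} are in force. The letter $C$ denotes constants depending only on $d$, and $\epsilon>0$ is small in terms of $d$.

The first tool limits the number of low-energy functions that can concentrate on a set of small $\mu$-measure.

\begin{proposition}\label{clr}
There is a constant $K$ such that the following holds for all $\lambda\geq1$ and all bounded $V\geq0$. If $\mathcal U\subset\D$ is a subspace whose nonzero elements satisfy
$$
q[u]\leq\lambda\|u\|^2\qquad\text{and}\qquad\int_\Omega V u^2\,b\,dx>\|u\|^2\,,
$$
then $\dim\mathcal U\leq K\lambda^{d/2}\int_\Omega V^d\,d\mu$.
\end{proposition}

The choice $V=2$ shows that the spectrum is discrete.

The second tool is a comparison with constant coefficients. In Section \ref{sec:compare} we construct, for each $\epsilon$, finitely many disjoint open cubes $Q_i\Subset\Omega_0$ with centers $z_i$, measurable sets $G_i\subset Q_i$, numbers $M_i\geq1$, and functions $\chi_i\in C_c^\infty(Q_i)$ with $0\leq\chi_i\leq1$ and $\chi_i=1$ on $G_i$. We write $a_i,b_i,\sigma_i,\theta_i$ for the values of $a,b,\sigma,\theta$ at $z_i$. These objects satisfy
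\begin{gather}
a\leq(1+\epsilon)a_i\,,\quad|b/b_i-1|\leq\epsilon\,,\quad|\theta/\theta_i-1|\leq\epsilon\qquad\text{on}\ G_i\,,\label{eq:good}\\
a\leq M_ia_i\ \text{ on}\ Q_i\,,\qquad|Q_i\setminus G_i|\leq\frac{\epsilon^2}{2M_i}|Q_i|\,,\label{eq:bad}\\
\Big|\sum_i\theta_i|Q_i|-\mu(\Omega)\Big|\leq\epsilon\,.\label{eq:vol}
\end{gather}

\begin{proposition}\label{compare}
Objects satisfying \eqref{eq:good}--\eqref{eq:vol} can be chosen with the following property. For all sufficiently large $\lambda$ there are a bounded function $V_\lambda\geq0$ with $\int_\Omega V_\lambda^d\,d\mu\leq C\epsilon$ and linear maps $\D\ni u\mapsto w_i\in C_c^\infty(Q_i)$ such that the conditions
\begin{equation}\label{eq:regular}
\|u\|=1\,,\qquad q[u]\leq\lambda\,,\qquad\int_\Omega V_\lambda u^2\,b\,dx\leq1
\end{equation}
imply
\begin{align}
\sum_i\int|a_i^{1/2}\nabla w_i|^2\,dx&\leq(1+C\epsilon)\lambda\,,\label{eq:c1}\\
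\sum_ib_i\int(w_i-\1_{G_i}u)^2\,dx&\leq C\epsilon^2\,,\label{eq:c2}\\
\sum_ib_i\int_{G_i}u^2\,dx&\geq1-C\epsilon\,.\label{eq:c3}
\end{align}
\end{proposition}

\begin{proof}[Proof of Pleijel's bound in Theorem \ref{main}]
Let $u$ be an eigenfunction with a large eigenvalue $\lambda$, and let $f_1,\ldots,f_\nu$ be disjoint nodal pieces, rescaled so that $\|f_j\|=1$. By Lemma \ref{domain}, $q[f]=\lambda\|f\|^2$ for every $f$ in their span. Since the $f_j$ have disjoint supports, Proposition \ref{clr} applies to the span of those with $\int V_\lambda f_j^2\,b\,dx>1$. Hence all but $CK\epsilon\lambda^{d/2}$ of the pieces satisfy \eqref{eq:regular}.

Let $f$ be such a piece, let $\omega=\{f\neq0\}$, and let $w_i$ be the functions associated with $f$. On $Q_i$ we use the variable $y=b_i^{1/2}a_i^{-1/2}x+y_i$, where the $y_i$ are chosen so that the images of the cubes are disjoint. Then $dy=\theta_i\,dx$. Define $h\in C_c^\infty(\R^d)$ by $h(y)=(b_i/\theta_i)^{1/2}w_i(x)$ on the image of $Q_i$ and $h=0$ elsewhere. Let $E$ be the union of the images of the sets $\omega\cap G_i$. By \eqref{eq:good} we have $|E|\leq(1-\epsilon)^{-1}\mu(\omega)$, and \eqref{eq:c1}--\eqref{eq:c3} give
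$$
\int|\nabla h|^2\,dy\leq(1+C\epsilon)\lambda\,,\qquad\int_{\R^d\setminus E}h^2\,dy\leq C\epsilon^2\,,\qquad\int_Eh^2\,dy\geq1-C\epsilon\,.
$$
Put $t=(\epsilon/|E|)^{1/2}$ and $g=(|h|-t)_+$. By Chebyshev's inequality, the open set $\{|h|>t\}$ has measure at most $|E|+C\epsilon^2t^{-2}=(1+C\epsilon)|E|$. Moreover,
$$
\|g\|_2\geq\|h\|_{L^2(E)}-t|E|^{1/2}\geq1-C\sqrt\epsilon\,.
$$
Applying \eqref{eq:fk} to $g$, we find
$$
\mu(\omega)\geq(1-C\sqrt\epsilon)\,\big(C^{\rm FK}/\lambda\big)^{d/2}.
$$
The sets $\omega$ are disjoint, so for large $k$
$$
\nu_k\leq\Big((1+C\sqrt\epsilon)\big(C^{\rm FK}\big)^{-d/2}\mu(\Omega)+CK\epsilon\Big)\lambda_k^{d/2}.
$$
We divide by $k>N(\lambda_k)$, use \eqref{eq:weyl}, and let $\epsilon\to0$.
\end{proof}

\section{Weyl asymptotics}\label{sec:weyl}

\begin{proof}[Proof of Weyl's law in Theorem \ref{main}]
\emph{Upper bound.} Diagonalize the form $\int V_\lambda u^2\,b\,dx$ on the spectral subspace of $L$ below $\lambda$. By Proposition \ref{clr}, at most $CK\epsilon\lambda^{d/2}$ of its eigenvalues exceed $1$. Every unit vector in the span of the remaining eigenvectors satisfies \eqref{eq:regular}. For such a vector, \eqref{eq:c2} and \eqref{eq:c3} give $\sum_ib_i\|w_i\|_2^2\geq1-C\epsilon$. Thus $u\mapsto(w_i)$ is injective on this span, and on its range
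$$
\sum_i\|a_i^{1/2}\nabla w_i\|_2^2\leq(1+C\epsilon)\lambda\sum_ib_i\|w_i\|_2^2\,.
$$
The variational principle and Weyl's law for constant coefficients on the cubes yield
$$
\limsup_{\lambda\to\infty}\lambda^{-d/2}N(\lambda)\leq(1+C\epsilon)\,\mathcal W\sum_i\theta_i|Q_i|+CK\epsilon\,.
$$

\emph{Lower bound.} Let $\mathcal P_i$ be the span of the $Q_i$-periodic exponentials whose frequencies satisfy $\xi\cdot a_i\xi\leq\lambda b_i$, with squared norm $b_i\int_{Q_i}|P|^2\,dx$. Counting lattice points, we see that $\dim\mathcal P_i\sim\mathcal W\theta_i|Q_i|\lambda^{d/2}$. By \eqref{eq:bad}, the form
$$
P\mapsto\int_{Q_i\setminus G_i}\big(b_i|P|^2+\lambda^{-1}|a_i^{1/2}\nabla P|^2\big)\,dx
$$
is at most $\epsilon^2/M_i$ on each normalized exponential. Its trace is thus at most $\epsilon^2M_i^{-1}\dim\mathcal P_i$. Consequently it is at most $\epsilon/M_i$ on the unit sphere of a subspace of dimension at least $(1-\epsilon)\dim\mathcal P_i$. For $P$ on this sphere, \eqref{eq:good} and \eqref{eq:bad} give
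$$
\|\chi_iP\|^2\geq(1-\epsilon)^2\,,\qquad q[\chi_iP]^{1/2}\leq\big((1+2\epsilon)\lambda\big)^{1/2}+O(1)\,.
$$
The last term comes from $\nabla\chi_i$ and is bounded independently of $P$ and $\lambda$. Hence $N((1+C\epsilon)\lambda)\geq(1-\epsilon)\sum_i\dim\mathcal P_i$ for large $\lambda$.

In view of \eqref{eq:vol}, the two bounds give \eqref{eq:weyl} as $\epsilon\to0$.
\end{proof}

\section{Comparison with constant coefficients}\label{sec:compare}

This section contains the proof of Proposition \ref{compare}. The error made in freezing the coefficients involves $\nabla u$, which we cannot control on small sets. The bound on $\Div\sigma$ lets us move the derivative onto a mollifier, after which the error involves only $u$.

\subsection{Choice of the cubes}

Almost every $z\in\Omega_0$ is a Lebesgue point of $\theta\in L^1(\Omega)$ and a point of approximate continuity of $a$, $b$ and $\sigma$ at which these are positive definite. For such $z$ define, near $z$,
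$$
T:=a(z)^{1/2}\sigma(z)^{-1}\sigma\,a^{-1/2},\qquad R:=a(z)^{1/2}\sigma(z)^{-1}\big(\sigma(z)-\sigma\big)a(z)^{-1/2}.
$$
Their approximate limits at $z$ are the identity $I$ and $0$. Since $|\sigma a^{-1/2}\xi|\leq\Lambda\sqrt b\,|\xi|$, there is an $M=M(z)\geq1$ such that, in a neighborhood of $z$,
\begin{equation}\label{eq:M}
|T|\leq M\,,\qquad|R|\leq M\,,\qquad b(z)\leq Mb\,,\qquad a\leq Ma(z)\,.
\end{equation}
Let $Q$ be the cube of side $r$ centered at $z$. Let $G$ be the set of points in the concentric cube of side $(1-\eta)r$ at which \eqref{eq:good} holds with $z_i=z$. Put
$$
e:=\1_Q\big(|T-I|^2+|R|^2\big)+\1_{Q\setminus G}\,.
$$
This function is bounded uniformly in $r$. By the choice of $z$, as $r\to0$,
$$
\frac{\theta(z)|Q|}{\mu(Q)}\to1\,,\qquad\limsup\frac{|Q\setminus G|}{|Q|}\leq d\eta\,,\qquad\limsup\frac1{\mu(Q)}\int e^d\,d\mu\leq d\eta\,.
$$
Let $\delta=\epsilon/(2\mu(\Omega))$ and fix $\eta=\eta(z)$ sufficiently small. Then all sufficiently small cubes centered at $z$ satisfy \eqref{eq:bad}, \eqref{eq:M} and
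$$
\big|\theta(z)|Q|-\mu(Q)\big|\leq\delta\mu(Q)\,,\qquad\int(M^3\epsilon^{-4}e)^d\,d\mu\leq\delta\mu(Q)\,.
$$
By Vitali's covering theorem we can select finitely many disjoint such cubes $Q_i$ with $\mu(\Omega\setminus\bigcup_iQ_i)\leq\epsilon^{2d+1}/2$. Then \eqref{eq:good}--\eqref{eq:vol} hold, and
\begin{equation}\label{eq:small}
\epsilon^{-2d}\mu\Big(\Omega\setminus\bigcup_iQ_i\Big)+\sum_i\int(M_i^3\epsilon^{-4}e_i)^d\,d\mu\leq\epsilon\,.
\end{equation}
We take $\chi_i$ equal to one on the smaller concentric cube.

\subsection{The smoothing map}

Fix an even function $0\leq\phi\in C_c^\infty(\B)$ with integral one. Set
$$
\tau_i:=\frac{\epsilon}{M_i\sqrt\lambda}\,,\qquad A_i:=\tau_i\,b_i^{-1/2}a_i^{1/2}\,,\qquad\phi_i(x):=\frac{\phi(A_i^{-1}x)}{\det A_i}\,,\qquad\psi_i:=\frac{\1_{2A_i\B}}{|2A_i\B|}\,.
$$
We define $w_i:=\phi_i*(\chi_iu)$, which lies in $C_c^\infty(Q_i)$ for large $\lambda$, and
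$$
V_\lambda:=M_i^3\epsilon^{-4}(e_i+\psi_i*e_i)\ \text{ on}\ Q_i\,,\qquad V_\lambda:=\epsilon^{-2}\ \text{ on}\ \Omega\setminus\bigcup_iQ_i\,.
$$
As $\lambda\to\infty$, the functions $\psi_i*e_i$ converge to $e_i$ boundedly and almost everywhere. So \eqref{eq:small} gives $\int V_\lambda^d\,d\mu\leq C\epsilon$ for large $\lambda$.

Let $u$ satisfy \eqref{eq:regular}. Since $V_\lambda\geq\epsilon^{-2}$ outside $\bigcup_iG_i$, inequality \eqref{eq:c3} follows from \eqref{eq:good}. For the other two inequalities put
$$
q_i:=\int_{Q_i}|a^{1/2}\nabla u|^2\,dx\,,\qquad s_i:=\int_{Q_i}V_\lambda u^2\,b\,dx\,,
$$
so that $\sum_iq_i\leq\lambda$ and $\sum_is_i\leq1$. Below, $O(\cdot)$ refers to bounds that may depend on the cubes, but not on $u$ or $\lambda$.

We work in one cube and write $v=\chi_iu$ and $D=a_i^{1/2}\nabla$. By \eqref{eq:M},
\begin{equation}\label{eq:key}
b_i\int(e_i+\psi_i*e_i)\,v^2\,dx\leq\epsilon^4M_i^{-2}s_i=\epsilon^2\tau_i^2\lambda s_i\,.
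\end{equation}
For smooth $u$, the definitions of $T$ and $R$ give $Dv=Ta^{1/2}\nabla v+RDv$. For a matrix field $S$ let $(D\cdot S)_k=\sum_lD_lS_{kl}$. Then $D\cdot R=-a_i^{1/2}\sigma_i^{-1}\Div\sigma$, and therefore
\begin{equation}\label{eq:identity}
Dv=\chi_iTa^{1/2}\nabla u+Fu+D\cdot(Rv)\,,
\end{equation}
where $F:=Ta^{1/2}\nabla\chi_i+\chi_ia_i^{1/2}\sigma_i^{-1}\Div\sigma$ is bounded and supported in $Q_i$. By density, \eqref{eq:identity} holds in the sense of distributions for all $u\in\D$. Note that $\|Fu\|_2=O(1)$.

\emph{Proof of \eqref{eq:c2}.} Let $f$ be the sum of the first two terms on the right of \eqref{eq:identity}, so that $\|f\|_2\leq M_i\sqrt{q_i}+O(1)$. With $\zeta=a_i^{1/2}\xi$, the Fourier transforms satisfy
$$
|\widehat v(\xi)|\leq\frac{|\widehat f(\xi)|}{|\zeta|}+|\widehat{Rv}(\xi)|\,,\qquad|1-\widehat{\phi_i}(\xi)|\leq\min\big\{2,\ \tau_ib_i^{-1/2}|\zeta|\big\}\,.
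$$
Plancherel's theorem and \eqref{eq:key} give
$$
b_i^{1/2}\|v-w_i\|_2\leq\tau_i\|f\|_2+2b_i^{1/2}\|Rv\|_2\leq\epsilon\sqrt{q_i/\lambda}+O(\lambda^{-1/2})+2\epsilon^2\sqrt{s_i}\,.
$$
Also $v-\1_{G_i}u=\1_{Q_i\setminus G_i}v$, so $b_i^{1/2}\|v-\1_{G_i}u\|_2\leq\epsilon^2\sqrt{s_i}$ by \eqref{eq:key}. Squaring and summing over $i$ proves \eqref{eq:c2} for large $\lambda$.

\emph{Proof of \eqref{eq:c1}.} Convolving \eqref{eq:identity} with $\phi_i$, we obtain $Dw_i=g_1+g_2$, where
\begin{align*}
g_1&:=\phi_i*\big(\chi_ia^{1/2}\nabla u+Fu+D\cdot(Rv)\big)\,,\\
g_2&:=\phi_i*\big(\chi_i(T-I)a^{1/2}\nabla u\big)\,.
\end{align*}
Since $\|D\phi_i\|_1\leq Cb_i^{1/2}\tau_i^{-1}$, inequality \eqref{eq:key} implies
$$
\|g_1\|_2\leq\sqrt{q_i}+O(1)+C\epsilon\sqrt{\lambda s_i}\,.
$$
The term $g_2$ need not be small, but it is almost orthogonal to $Dw_i$. Indeed, $|D(\phi_i*\phi_i)|\leq Cb_i^{1/2}\tau_i^{-1}\psi_i$, so by the Schwarz inequality
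$$
|\phi_i*Dw_i|^2\leq Cb_i\tau_i^{-2}\,\psi_i*v^2\,.
$$
As $\phi_i$ and $\psi_i$ are even, \eqref{eq:key} gives
\begin{align*}
|\langle g_2,Dw_i\rangle|&\leq\sqrt{q_i}\,\Big(\int e_i\,|\phi_i*Dw_i|^2\,dx\Big)^{1/2}\\
&\leq C\sqrt{q_i}\,\Big(b_i\tau_i^{-2}\int(\psi_i*e_i)\,v^2\,dx\Big)^{1/2}\leq C\epsilon\sqrt{\lambda q_is_i}\,.
\end{align*}
Let $Y^2=\sum_i\|Dw_i\|_2^2$. We pair $Dw_i=g_1+g_2$ with $Dw_i$ and sum over $i$. This yields
$$
Y^2\leq\big((1+C\epsilon)\sqrt\lambda+O(1)\big)\,Y+C\epsilon\lambda\,,
$$
which implies \eqref{eq:c1} for large $\lambda$. Proposition \ref{compare} is proved.\qed

\section{Uniform eigenvalue bounds}\label{sec:uniform}

In this section we prove Theorem \ref{bound} and Proposition \ref{clr}. Only Assumption \ref{ass} is used until the last proof.

\subsection{The form domain}

\begin{lemma}\label{domain}
The map $u\mapsto a^{1/2}\nabla u$ on $C_c^\infty(\Omega)$ is closable from $L^2(\Omega,b\,dx)$ to $L^2(\Omega)^d$. For $u\in\D$ one has $a^{1/2}\nabla u=0$ almost everywhere on $\{u=0\}$. If $f$ is a linear combination of disjoint nodal pieces of an eigenfunction with eigenvalue $\lambda$, then $q[f]=\lambda\|f\|^2$.
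\end{lemma}

\begin{proof}
Suppose that $\|u_n\|\to0$ and $a^{1/2}\nabla u_n\to g$ in $L^2$. Then $\sigma\nabla u_n\to\sigma a^{-1/2}g$ in $L^2_{\rm loc}(\Omega_0)$. On the other hand, $\sigma\nabla u_n=\Div(\sigma u_n)-u_n\Div\sigma$ tends to zero as a distribution in $\Omega_0$. So $g=0$.

The chain rule extends to $\D$ for $C^1$ functions that vanish at $0$ and have bounded derivative. Take $\eta\in C_c^\infty(\R)$ with $\eta(0)=0$ and $\eta'(0)=1$. The functions $n^{-1}\eta(nu)$ tend to zero in norm, and their gradients $\eta'(nu)a^{1/2}\nabla u$ tend to $\1_{\{u=0\}}a^{1/2}\nabla u$. By closedness this limit vanishes.

It follows that a nodal piece $f=\1_\omega u$ has gradient $\1_\omega a^{1/2}\nabla u$. Hence $q[f]=q[f,u]=\lambda\|f\|^2$, and disjoint pieces are orthogonal for both forms.
\end{proof}

By the chain rule, $q$ is a Dirichlet form. In particular, $\D$ is a lattice and its bounded elements form an algebra.

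\subsection{A Sobolev inequality with determinant weight}

We use the following theorem of Serre \cite[Section 2.2]{Se}.

\begin{theorem}[Serre]\label{serre}
Let $S\in L^1(\R^d)$ be a compactly supported field of nonnegative symmetric matrices with $\Div S\in L^1(\R^d)$. Then, with $I_d:=d|\B|^{1/d}$,
$$
I_d\Big(\int(\det S)^{\frac1{d-1}}\,dx\Big)^{\frac{d-1}d}\leq\int|\Div S|\,dx\,.
$$
\end{theorem}

For smooth $S$ this is the inequality of \cite{Se} on a large ball. The stated version follows by mollification and Fatou's lemma.

Define
$$
dm:=\big(\det(ba)\big)^{\frac1{2(d-1)}}\,dx\,,\qquad\|u\|_*^2:=\Big(\int_\Omega|u|^{\frac{2d}{d-1}}\,dm\Big)^{\frac{d-1}d}.
$$
The measures $m$ and $\mu$ are linked by the identity
\begin{equation}\label{eq:measures}
\Big(\frac{b\,dx}{dm}\Big)^d\,dm=\frac{b^d\,dx}{\sqrt{\det(ba)}}=d\mu\,.
\end{equation}

\begin{proposition}\label{sob}
For all real $u\in C_c^\infty(\Omega)$,
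\begin{equation}\label{eq:sob}
I_d\,\Lambda^{-1}\|u\|_*^2\leq2\Lambda\,\|u\|\,q[u]^{1/2}+\int_\Omega H\,u^2\,b\,dx\,.
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem \ref{serre} to $S=u^2\sigma$. We have $\Div S=2u\,\sigma\nabla u+u^2\Div\sigma$. Assumption \ref{ass} gives $|\sigma\nabla u|\leq\Lambda\sqrt b\,|a^{1/2}\nabla u|$ and $\det\sigma\geq\Lambda^{-d}\sqrt{\det(ba)}$. The Schwarz inequality completes the proof.
\end{proof}

\subsection{Counting eigenvalues}

The next theorem is \cite[Theorem 2.1]{FLS}. It goes back to Li and Yau \cite{LY} and to Levin and Solomyak \cite{LS}.

\begin{theorem}\label{fls}
Let $t$ be a Dirichlet form in $L^2(m)$, where $m$ is a sigma-finite measure, and let $\kappa>1$. Assume that $t[u]\geq c\|u\|^2_{L^{2\kappa/(\kappa-1)}(m)}$ with $c>0$. Then, for $0\leq U\in L^\kappa(m)$, the form $t[u]-\int U|u|^2\,dm$ has at most $e^{\kappa-1}c^{-\kappa}\int U^\kappa\,dm$ negative eigenvalues.
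\end{theorem}

We apply it with $\kappa=d$ and with our measure $m$, which in general differs from the measure $b\,dx$ defining $L$.

\begin{lemma}\label{count}
Let $W$ be bounded below by a positive constant, with $Wb\in L^1_{\rm loc}(\Omega)$. Suppose that $t[u]:=q[u]+\int Wu^2\,b\,dx\geq c\|u\|_*^2$ on $C_c^\infty(\Omega)$. Let $V\geq0$. If $t[u]<\int Vu^2\,b\,dx$ for all nonzero $u$ in a subspace of $C_c^\infty(\Omega)$, then the dimension of this subspace is at most $e^{d-1}c^{-d}\int V^d\,d\mu$.
\end{lemma}

\begin{proof}
The measure $m$ is equivalent to Lebesgue measure, and it is locally finite by \eqref{eq:sob}. A $t$-Cauchy sequence that tends to zero in $L^2(m)$ also tends to zero in $L^2(Wb\,dx)$, and hence with respect to $t$ by Lemma \ref{domain}. So $t$ is closable in $L^2(m)$. By the chain rule its closure is a Dirichlet form. Now use Theorem \ref{fls} with $U\,dm=Vb\,dx$, together with \eqref{eq:measures}.
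\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We multiply \eqref{eq:sob} by $\sqrt\lambda/\Lambda$ and use the inequality $2\sqrt\lambda\,\|u\|\,q[u]^{1/2}\leq q[u]+\lambda\|u\|^2$. This verifies the hypothesis of Lemma \ref{count} with
$$
W=\lambda+\Lambda^{-1}\sqrt\lambda\,H\,,\qquad c=I_d\Lambda^{-2}\sqrt\lambda\,.
$$
The number $N(\lambda)$ is the supremum of the dimensions of subspaces of $C_c^\infty(\Omega)$ on which $q[u]<\lambda\|u\|^2$ for $u\neq0$. The lemma applies to each of them with $V=W+\lambda$. Since $V/c=I_d^{-1}\Lambda(2\Lambda\sqrt\lambda+H)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clr}]
We first check that $H\in L^d(\mu)$ implies \eqref{eq:H}. By H\"older's inequality and \eqref{eq:measures},
$$
\int Hu^2\,b\,dx\leq n\|u\|^2+\|H\1_{\{H>n\}}\|_{L^d(\mu)}\|u\|_*^2\,.
$$
Choose $n$ so that the coefficient of $\|u\|_*^2$ is at most $I_d/(2\Lambda)$. Inserting \eqref{eq:sob} and absorbing the integral of $H$ gives \eqref{eq:H}.

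Now \eqref{eq:H} and \eqref{eq:sob} yield a constant $c_0>0$ such that
$$
q[u]+\lambda\|u\|^2\geq c_0\sqrt\lambda\,\|u\|_*^2\qquad\text{for}\ \lambda\geq1\,,\ u\in C_c^\infty(\Omega)\,.
$$
Nonzero elements of $\mathcal U$ satisfy $q[u]+\lambda\|u\|^2<2\lambda\int Vu^2\,b\,dx$. As $V$ is bounded, any finite-dimensional subspace of $\mathcal U$ can be perturbed into $C_c^\infty(\Omega)$ while keeping this strict inequality. Lemma \ref{count} gives the assertion with $K=e^{d-1}(2/c_0)^d$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Applications and sharpness}\label{sec:appl}

\subsection{Lipschitz fields and ordinary nodal domains}

In the setting of Theorem \ref{lip}, let $X$ be the $p\times d$ matrix with rows $X_j$, and let $\sigma=(X^TX)^{1/2}=\sqrt a$. By the inequality of Araki and Yamagami \cite{AY}, the map $X\mapsto(X^TX)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm. So $\sigma$ is Lipschitz and $|\Div\sigma|\leq\sqrt{2d}\,\ell$. If $\mu(\Omega)<\infty$, Assumption \ref{ass} therefore holds with $\Lambda=1$, $\Omega_0=\Omega$ and $H\leq\sqrt{2d}\,\ell$.

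In this case the set $\Sigma$ is small. We have $\det\sigma\leq c\dist(\cdot,\Sigma)$ on $\Omega$ for some $c$, so $1/\dist(\cdot,\Sigma)$ is integrable. Hence $|\{x\in\Omega:\dist(x,\Sigma)<\delta\}|=o(\delta)$. The functions $\zeta_\delta:=\min\{1,(\delta^{-1}\dist(\cdot,\Sigma)-1)_+\}$ vanish near $\Sigma$ and satisfy
\begin{equation}\label{eq:cutoff}
\zeta_\delta\to1\ \text{ a.e.}\,,\qquad\int_\Omega|\nabla\zeta_\delta|\,dx\to0\qquad\text{as}\ \delta\to0\,.
\end{equation}

The next lemma adapts an argument of M\"uller-Pfeiffer \cite{MP}; see also \cite{FH1}.

\begin{lemma}\label{pieces}
Let $u$ be an eigenfunction. Then $\1_\omega u\in\D$ in each of the following cases.
\begin{enumerate}
\item[(a)] Assumption \ref{ass} holds, $u$ is continuous in $\Omega$, and $\omega$ is a component of $\{u\neq0\}$.
\item[(b)] In the setting of Theorem \ref{lip}, $\mu(\Omega)<\infty$ and $\omega$ is a component of $\{x\in\Omega\setminus\Sigma:u(x)\neq0\}$.
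\end{enumerate}
\end{lemma}

\begin{proof}
Say $u>0$ on $\omega$. Choose $u_n\in C_c^\infty(\Omega)$ with $u_n\to u$ in $\D$, and put $g_n=\min\{(u-1/n)_+,(u_n)_+\}$. Each $g_n$ is bounded and has compact support in $\Omega$. The sequence is bounded in $\D$ and $\|g_n-u_+\|\to0$. It suffices to prove that $\1_\omega g_n\in\D$. Indeed, Lemma \ref{domain} then gives $q[\1_\omega g_n]\leq q[g_n]$, and we can pass to a weak limit.

In case (a), the closure of $\omega\cap\{g_n>0\}$ is a compact subset of $\omega$. So $\1_\omega g_n=\chi g_n\in\D$ for a suitable $\chi\in C_c^\infty(\omega)$.

In case (b), near each point of $\Omega\setminus\Sigma$ the function $g=\1_\omega g_n$ coincides with $g_n$ or with $0$. Thus $X_jg=\1_\omega X_jg_n$ as distributions in $\Omega\setminus\Sigma$. Multiplying test functions by $\zeta_\delta$ and using \eqref{eq:cutoff} and the boundedness of $g$, we extend this identity to $\Omega$. So $g$ has compact support and $X_jg\in L^2$. By Friedrichs' lemma for Lipschitz coefficients \cite{Fr}, the mollifications of $g$ converge to $g$ in the form norm.
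\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}, except for Courant's bound]
If $\mu(\Omega)<\infty$, the assertions follow from Theorems \ref{bound} and \ref{main} and Lemma \ref{pieces}. If $\mu(\Omega)=\infty$, we compare $a$ with the uniformly elliptic matrix $a+\delta I$. The classical Weyl law gives
$$
\liminf_{\lambda\to\infty}\lambda^{-d/2}N(\lambda)\geq\mathcal W\int_\Omega\det(a+\delta I)^{-1/2}\,dx\,,
$$
and the right side tends to infinity as $\delta\to0$.
\end{proof}

\subsection{Further examples}\label{sec:examples}

Assumption \ref{ass}, condition \eqref{eq:H} and the finiteness of $\mu$ are preserved if $a$ and $b$ are replaced by measurable coefficients that are comparable to them from above and below. Each example below thus comes with all such perturbations. In particular, taking $\sigma=I$, we obtain Pleijel's bound for all uniformly elliptic operators with bounded measurable coefficients on sets of finite measure. For $d\geq3$ the usual proof of Courant's theorem is not available in that class; see \cite{Al}.

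\subsubsection*{Operators of Baouendi--Grushin type}
Let $b=1$ and $a=\diag(\omega_1^2,\ldots,\omega_d^2)$. Assume that each $\omega_j$ is measurable, locally bounded, positive almost everywhere and independent of $x_j$. Then $\sigma=\sqrt a$ is divergence free. So Theorem \ref{main} applies to every open set on which $(\omega_1\cdots\omega_d)^{-1}$ is integrable. This contains \cite[Theorem 2.2]{FH2}.

\subsubsection*{Degeneration on the boundary}
Let $\Omega$ be a bounded Lipschitz domain and $\rho=\dist(\cdot,\partial\Omega)$. Let $a=\rho^\alpha I$ and $b=\rho^\beta$, where $\alpha<1$ and $\alpha-\beta<2/d$. With $\sigma=\rho^{(\alpha+\beta)/2}I$, the function $H^2b$ is bounded by a multiple of $\rho^{\alpha-2}$. Hardy's inequality \cite{OK} bounds $\int\rho^{\alpha-2}u^2\,dx$ by a multiple of $q[u]$, and \eqref{eq:H} follows by the Schwarz inequality. This contains \cite[Theorem 2.5]{FH2} and also allows negative $\alpha$.

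\subsubsection*{Degeneration on a submanifold}
Let $\Omega$ be bounded, and let $\rho$ be the distance to a closed $C^2$ submanifold of codimension $n$. Let $a=\rho^\alpha I$ and $b=\rho^\beta$, where
$$
\alpha,\beta>-n\,,\qquad\alpha-\beta<2n/d\,,\qquad\kappa:=(\alpha+\beta)/2>1-n\,.
$$
Take $\sigma=\rho^\kappa I$. Near the submanifold, $\Div(\rho^\kappa\nabla\rho)=(\kappa+n-1+O(\rho))\rho^{\kappa-1}$. Integrating this against $u^2$ times a cutoff gives \eqref{eq:H}. In this range of parameters, and for Dirichlet conditions, this confirms Extensions 2 and 3 proposed in \cite[Section 7]{FH2}.

\subsection{Proof of Proposition \ref{sharp}}

For $j\geq1$ let $J_j=(2^{-j},2^{1-j})$. Define $A(t)=|2^{-j}\sin(2^j\pi t)|^{1+s}$ for $t\in J_j$, and $A=0$ elsewhere. The derivative $A'$ is $s$-H\"older continuous on each $J_j$, uniformly in $j$, and vanishes at the endpoints. So $A\in C^{1,s}(\R)$. Since $s<1$, we have $\int_0^1A^{-1/2}\,dt<\infty$.

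Let $a=\diag(A(x_1),1,\ldots,1)$. Let $\Omega$ be the interior of the union of the closed boxes $\overline{J_j}\times[0,r_j]^{d-1}$, where the nonincreasing sequence $(r_j)$ takes the value $1/n$ exactly $m_n\geq1$ times, $n=1,2,\ldots$. Then $\Omega$ is bounded and connected, and $\mu(\Omega)<\infty$.

A cutoff at distance $\delta$ from a wall $\{x_1=2^{-j}\}$ has energy $O(\delta^s)$. Hence the operator is the direct sum of its Dirichlet realizations on the boxes. On $J_j$ the operator $-\partial_tA\partial_t$ has discrete spectrum, because $1+s<2$. Its lowest eigenvalue is $0$, with constant eigenfunction. So a box with $r_j=1/n$ has discrete spectrum starting at $E_n=(d-1)\pi^2n^2$, and the direct sum has discrete spectrum.

The number $k_n=N(E_n)+1$ depends only on $m_1,\ldots,m_{n-1}$. We may thus choose inductively $m_n\geq n(k_n+E_n^{d/2})$. The sum of the ground states of the $m_n$ boxes of width $1/n$, taken with alternating signs, is an eigenfunction for $\lambda_{k_n}=E_n$. It has $m_n\geq nk_n$ nodal domains. Moreover, $N(2E_n)\geq m_n\geq nE_n^{d/2}$.\qed

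\section{On Courant's theorem}\label{sec:courant}

\subsection{Lipschitz fields with finite volume}

\begin{proof}[End of the proof of Theorem \ref{lip}]
Let $\Omega$ be connected and $\mu(\Omega)<\infty$. By \eqref{eq:cutoff}, the indicator function of a component of $\Omega\setminus\Sigma$ has vanishing distributional gradient in $\Omega$. So $\Omega\setminus\Sigma$ is connected.

The rest is Courant's argument, as in \cite[Section 8]{FH2}. Suppose that an eigenfunction for $\lambda_k$ has $k+1$ nodal domains. By Lemmas \ref{pieces} and \ref{domain}, some nonzero combination of its restrictions to the first $k$ of them is orthogonal to the first $k-1$ eigenfunctions and has Rayleigh quotient $\lambda_k$. It is therefore an eigenfunction, and it vanishes on the last domain. In $\Omega\setminus\Sigma$ the operator is elliptic with Lipschitz coefficients, so this contradicts unique continuation \cite{AKS}.
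\end{proof}

\subsection{Smooth fields of finite type}

We turn to Theorem \ref{courant}. The idea is that unique continuation holds for all blow-up limits of $L$, and that this suffices up to an error $o(k)$.

Let $B(x,h)$ be the Carnot--Carath\'eodory balls, and let $r$ be such that the commutators of length at most $r$ span. We use the following results of Nagel, Stein and Wainger \cite{NSW}; see also \cite[Chapter 2]{St}. The measure is doubling. For $x\in M$ and small $h$ there is a diffeomorphism $\Phi=\Phi_{x,h}$ from $\B$ onto an open set $U\subset B(x,h)$, with $\Phi(0)=x$, such that, uniformly in $x$ and $h$:
\begin{itemize}
\item the fields $Y_j=\Phi^*(hX_j)$ are bounded in every $C^n(\B)$;
\item at each point, some $\dim M$ of their commutators of length at most $r$ have determinant bounded away from zero;
\item the pulled-back measure is comparable to $|B(x,h)|$ times Lebesgue measure.
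\end{itemize}
We put $U'=\Phi(\frac12\B)$. Since the $Y_j$ are bounded, $B(x,ch)\subset U'$ for a fixed $c>0$. We call a space of smooth real functions \emph{current free} if $vX_jw=wX_jv$ for all its elements $v,w$ and all $j$.

\begin{lemma}\label{rankone}
Let $R\geq1$ and $\epsilon>0$. For all sufficiently small $h$ and all $x\in M$, every two-dimensional current free space of solutions of $Lv=R^2h^{-2}v$ contains a nonzero $v$ with $\int_{U'}v^2\leq\epsilon\int_Uv^2$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $(x_n,h_n)$ with $h_n\to0$. Pulling back by $\Phi_n=\Phi_{x_n,h_n}$, we obtain pairs $v_n,w_n$ that are orthonormal in $L^2(\frac12\B)$ and bounded in $L^2(\B)$. They solve
$$
\sum_j\big(Y_{j,n}^2+h_n((\Div X_j)\circ\Phi_n)\,Y_{j,n}\big)v+R^2v=0\,.
$$
For smooth $f$ on $M$, the functions $f\circ\Phi_n$ are bounded in $C^\infty$, since all their derivatives along the $Y_{j,n}$ are bounded. H\"ormander's interior estimates \cite{Ho} thus hold uniformly in $n$; see \cite[Chapter 2]{St}. Along a subsequence, $Y_{j,n}$, $v_n$ and $w_n$ converge locally in $C^\infty$ to limits $Y_j$, $v$ and $w$. The $Y_j$ satisfy H\"ormander's condition. The functions $v,w$ are orthonormal in $L^2(\frac12\B)$, are annihilated by $\sum_jY_j^2+R^2$, and satisfy $vY_jw=wY_jv$.

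Each commutator of length $r+1$ of the $X_j$ is a combination, with smooth coefficients, of commutators of length at most $r$. After rescaling, these coefficients are $O(h_n)$. So the $Y_j$ generate a finite-dimensional nilpotent Lie algebra, which spans every tangent space. By Lie's theorem, every point of $\B$ has a neighborhood that is identified with an open subset of a homogeneous space of the corresponding group. In the resulting coordinates the $Y_j$ are real analytic. Bony's theorem \cite{Bo} now shows that a solution of $(\sum_jY_j^2+R^2)f=0$ that vanishes on a nonempty open set vanishes throughout $\B$.

On a ball where $v\neq0$, the quotient $w/v$ is annihilated by all $Y_j$ and is therefore constant. Hence $w$ is a multiple of $v$ in $\B$. This contradicts orthonormality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{courant}]
Let $u$ be an eigenfunction with eigenvalue $\lambda$, and let $\omega_1,\ldots,\omega_\nu$ be distinct nodal domains. The functions $\1_{\omega_l}u$ belong to the form domain \cite[Theorem 2.2]{FH1}, and the Rayleigh quotient equals $\lambda$ on their span. Let $\mathcal E$ consist of the elements of this span that are orthogonal to all eigenfunctions with eigenvalue below $\lambda$. Then $\dim\mathcal E\geq\nu-N(\lambda)$, and the elements of $\mathcal E$ solve $Lv=\lambda v$. They are constant multiples of $u$ on each nodal domain and vanish where $u$ does. So $\mathcal E$ is current free.

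Fix a large $R$ and put $h=R/\sqrt\lambda$. Let $x_1,\ldots,x_n$ be a maximal $ch$-separated set. The corresponding sets $U_i'$ cover $M$. By doubling, no point lies in more than $K_0$ of the sets $U_i$, where $K_0$ is independent of $R$ and $\lambda$. For large $\lambda$, Lemma \ref{rankone} shows that each of the forms
$$
v\mapsto\int_{U_i'}v^2-\frac1{2K_0}\int_{U_i}v^2
$$
has at most one positive eigenvalue on $\mathcal E$. All of them are thus nonpositive on a common subspace of codimension at most $n$. Summing over $i$ gives $\int_Mv^2\leq\frac12\int_Mv^2$ on that subspace, so it is trivial. We conclude that
$$
\nu\leq N(\lambda)+n\,.
$$

It remains to compare $n$ with $N(\lambda)$. Let $\rho=C_0/\sqrt\lambda$. If the constant $C_0$ is large, a fixed bump function on $\B$, transported by $\Phi_{x,\rho}$, is supported in $B(x,\rho)$ and has Rayleigh quotient below $\lambda$. The balls $B(x_i,ch/2)$ are disjoint. Since $M$ is connected, each of them contains at least $c'R$ disjoint balls of radius $\rho$, centered at distances $0,2\rho,4\rho,\ldots$ from $x_i$. Here $c'>0$ is independent of $R$ and $\lambda$. Hence $N(\lambda)\geq c'Rn$.

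As $N(\lambda_k)<k$, we obtain $\limsup_k\nu_k/k\leq1+(c'R)^{-1}$. Letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
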